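\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\renewcommand\P{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}

\begin{document}

\title[Cubic points on Mordell curves]{Cubic points on Mordell curves and density of rational points on singular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Schinzel's hypothesis implies that every elliptic curve $y^2=x^3+B$ over $\Q$ gains rank in infinitely many cyclic cubic fields. Under the same hypothesis, on each of the singular K3 surfaces that van Luijk attached to diagonal cubic curves, the rational points are dense in the real locus as soon as there is one.
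\end{abstract}

\maketitle

\section{Introduction}

It is easy to find points on an elliptic curve $E$ over $\Q$ that are defined over quadratic fields: choose a rational value of $x$ and solve for $y$. Intersecting $E$ with a rational line gives points over cubic fields, but these fields are rarely galois. No general way is known to find even one new point over a cyclic cubic field. Root numbers do not help, because the twist of $L(E,s)$ by a cubic character $\chi$ is in general not self-dual. Nevertheless, David, Fearnley, and Kisilevsky \cite{DFK} predict that $L(E,\chi,1)=0$ for infinitely many such $\chi$, so that the rank of $E$ should grow in infinitely many cyclic cubic fields.

This is a problem about a K3 surface. For a smooth plane cubic $C$, let $X_C$ be the surface of collinear triples of points on $C$, taken up to cyclic permutation, and let $Y_C$ be its minimal desingularization. Then $Y_C$ is a K3 surface, and its rational points come from collinear triples over $\Q$ or over cyclic cubic fields (see \cite{FKK} and \cite{vL}, section 2). When $C$ is given by
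\begin{equation}\label{diagonal}
ax^3+by^3+cz^3=0,\qquad abc \mbox{ not a cube},
\end{equation}
van Luijk \cite{vL} showed that $Y_C$ is singular, in the sense that it has Picard number $20$, and that its algebraic Brauer group is constant. He proposed these surfaces as a test of the Brauer-Manin obstruction. Their full Brauer groups over $\Q$ were determined by Navone \cite{Nav}; see also \cite{Zhu}.

Skorobogatov \cite{SkoConj} conjectures that the rational points of a K3 surface are dense in its Brauer-Manin set. In particular, one rational point should force the rational points to be Zariski dense. The origin of $E$ gives a rational point on $Y_E$, so this conjecture also predicts new points over cyclic cubic fields.

The closest earlier results are those of Fearnley, Kisilevsky, and Kuwata. They prove that the rank grows in infinitely many cyclic cubic fields if $E$ has at least six rational points, or a point of infinite order over one cyclic cubic field (\cite{FKK}, Thm.~C and section 5). These results start from points that are already there. Our main theorem needs no such points.

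Recall that Schinzel's hypothesis (H) says that finitely many irreducible polynomials in $\Z[x]$, with positive leading coefficients and whose product has no fixed prime divisor, take prime values simultaneously at infinitely many positive integers.

\begin{theorem}\label{main}
Assume {\rm (H)}. Let $E$ be any elliptic curve over $\Q$ with $j$-invariant $0$. Then there are infinitely many cyclic cubic fields $L$ with $\rk E(L)>\rk E(\Q)$.
\end{theorem}

By Kato's theorem \cite{Kato} it follows that $L(E,\chi,1)=0$ for infinitely many cubic characters $\chi$. Applied to $x^3+y^3=n$, the theorem shows that under (H) every rational number is a sum of two cubes in a cyclic cubic field. For van Luijk's surfaces we obtain the following.

\begin{theorem}\label{density}
Let $C$ be the curve \eqref{diagonal} over $\Q$. If $C$ has a rational flex, assume {\rm (H)}. Then $Y_C(\Q)$ is either empty or dense in $Y_C(\R)$. In the second case it is Zariski dense.
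\end{theorem}

The case without a rational flex is elementary. The difficulty is to get from the trivial point given by a flex to any other point.

We should be clear about what is not proved. Theorem \ref{main} is conditional, and we do not settle van Luijk's question whether a cubic with points locally everywhere can fail to have points over cyclic cubic fields. Besides (H) and classical results, we use the following theorem from a recent preprint. It can be replaced by the assumption that Tate-Shafarevich groups of elliptic curves over $\Q$ are finite.

\begin{theorem}[\cite{OA}; see also \cite{CTS}, section 1]\label{converse}
If an elliptic curve over $\Q$ has a rational point of order $2$ and its $2^\infty$-Selmer group has corank at most $1$, then its Tate-Shafarevich group is finite.
\end{theorem}

The idea of the proof is to exchange the cubic twists of $E$, which have no parity, for a non-isotrivial pencil of curves of genus one, to which a parity argument at the prime $2$ applies. We then use the method of Swinnerton-Dyer \cite{SD,CSS}, which was adapted to Jacobians with one point of order $2$ in \cite{BS}. For some $E$, unwanted Selmer classes survive the first descent. We deal with these through the Cassels-Tate pairing, a tool that Harpaz \cite{Har} introduced into the method. Here we create a partner for each unwanted class at a new prime. Theorem \ref{converse} enters as it does in \cite{CTS}.

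In section \ref{pencil} we construct the pencil and reduce Theorem \ref{main} to finding one fiber with infinitely many rational points. In section \ref{arithmetic} we study the fibers over local fields and give a formula for the pairing. In section \ref{proofs} we choose the fiber and prove both theorems. The last section lists some open problems.

\section{A pencil of curves associated to a Mordell curve}\label{pencil}

Let $E$ be given by $y^2=x^3+B$ with $B$ a nonzero integer. This curve is isogenous over $\Q$ to $y^2=x^3-27B$, so we may and will assume $B>0$. Let $\zeta$ be a primitive cube root of unity and set $K=\Q(\zeta)$. For a field $F$ of characteristic $0$ we write $N$ and $\Tr$ for the norm and trace from $K\otimes F$ to $F$. We set $K_v=K\otimes\Q_v$.

For $e\in F^*$ and $T\in F\setminus\{0,1\}$, consider the affine curve
\begin{equation}\label{normeq}
N(1-ew^2)=T,\qquad w\in K\otimes F.
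\end{equation}
Write $w=\frac12(X+Z\sqrt{-3})$ and $n=eN(w)$. Then \eqref{normeq} is the part $h=1$ of the curve $D_e\subset\P^3$ given by
\begin{equation}\label{quadrics}
eX^2=(n+h)^2-Th^2,\qquad -3eZ^2=(n-h)^2-Th^2.
\end{equation}
We suppress $T$ from the notation. The two right-hand sides have four distinct zeros, so $D_e$ is smooth of genus one. The involution $\iota\colon (X,Z)\mapsto(-X,-Z)$ has no fixed points on it.

\begin{lemma}\label{jacobian}
The Jacobian of $D_e$ is
$$
J\colon\quad y^2=x\big(x^2-6(2-T)x+9T^2\big),
$$
and $\iota$ is translation by the point $\kappa=(0,0)$.
\end{lemma}
\begin{proof}
An intersection of two quadrics with matrices $M_1$ and $M_2$ has the same Jacobian as $y^2=\det(xM_1+M_2)$, see \cite{AKM}. Here this determinant is $3e^2x\big(Tx^2+(2T-4)x+T\big)$, and replacing $x$ by $x/3T$ gives the equation of $J$. An involution without fixed points is a translation by a point of order $2$. The quadratic factor in the equation of $J$ has discriminant $144(1-T)$, so when $e$ and $T$ are indeterminates, $\kappa$ is the only rational point of order $2$. The general case follows by specialization.
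\end{proof}

Over a field containing $\sqrt{-3}$, both $w$ and $\overline{w}=\frac12(X-Z\sqrt{-3})$ are functions on $D_e$.

\begin{lemma}\label{divisor}
The function $1-ew^2$ has two double poles. Its divisor is $2\Delta$ for a divisor $\Delta$ of class $\kappa$.
\end{lemma}
\begin{proof}
At the four points with $h=0$ we have $X=\pm Z\sqrt{-3}$. The function $w$ has simple poles at the two points with the upper sign and no other poles. Similarly, $\overline{w}$ has simple poles at the other two points, say $P$ and $\iota P$. Let $\Pi$ be the polar divisor of $w$. From $(1-ew^2)(1-e\overline{w}^2)=T$ we find that the divisor of $1-ew^2$ is $2(P+\iota P-\Pi)$. It follows that $w-w(P)$ vanishes twice at $P$, so $\Pi\sim 2P$. Hence $P+\iota P-\Pi\sim\iota P-P$, which has class $\kappa$.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that for some $t\in\Q^*$ with $T=t^3/B^2\neq1$ the set $D_B(\Q)$ is infinite. Then there are infinitely many cyclic cubic fields $L$ for which $E(L)$ contains a point of infinite order with trace $0$ in $E(\Q)$. For these we have $\rk E(L)>\rk E(\Q)$.
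\end{proposition}
\begin{proof}
For an affine rational point $w$ of $D_B$, set $y=Bw$ and $m=y^2-B=-B(1-Bw^2)$. Then $m\in K^*$ has norm $t^3$. For fixed $m_0\in K^*$, the triple cover of $D_B$ over $K$ given by $m_0x^3=m$ is totally ramified at the poles of $m$, by Lemma \ref{divisor}. It therefore has genus at least $2$, and finitely many $K$-points by Faltings' theorem. So the elements $m$ represent infinitely many classes in $K^*/K^{*3}$.

Suppose $m$ is not a cube, and set $M=K(\theta)$ with $\theta^3=m$. Complex conjugation on $K$ extends to an involution of $M$ by $\theta\mapsto t/\theta$. This involution commutes with the automorphism $\sigma\colon\theta\mapsto\zeta\theta$ of $M/K$, so its fixed field $L$ is a cyclic cubic field with $M=KL$. By Kummer theory we obtain infinitely many fields $L$.

The point $P=(\theta,y)\in E(M)$ satisfies $\sigma P=[\zeta]P$, where $[\zeta](x,y)=(\zeta x,y)$. Hence $P$ and $[\zeta]P$ have trace $0$ in $E(K)$, and their traces
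$$
P+\overline{P}\qquad\mbox{and}\qquad[\zeta]P+[\zeta^2]\overline{P}
$$
in $E(L)$ have trace $0$ in $E(\Q)$. If both of these are torsion, then so is $([\zeta]-[\zeta^2])P$, and thus so is $P$. As $E$ has only finitely many torsion points of degree at most $6$, this happens for only finitely many $L$.
\end{proof}

\section{The arithmetic of the fibers}\label{arithmetic}

We start with a review of descent by a $2$-isogeny (\cite{Sil}, X.4.9, and \cite{CasVIII}). The quotient of $J$ by $\kappa$ is
$$
J'\colon\quad y^2=x(x+12)\big(x+12(1-T)\big).
$$
Let $\varphi\colon J\to J'$ be the quotient map and $\varphi'$ its dual. The $x$-coordinate gives homomorphisms from $J(F)$ and $J'(F)$ to $F^*/F^{*2}$, which send $(0,0)$ to $1$ and $1-T$ respectively. We denote their images by $W(F)$ and $W'(F)$. The points of order $2$ on $J'$ show that
\begin{equation}\label{torsion}
-3,\ 1-T\in W'(F).
\end{equation}
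The group $W'(F)$ is the kernel of the natural map
$$
i\colon F^*/F^{*2}=H^1(F,\langle\kappa\rangle)\to H^1(F,J).
$$
Since $D_{e\delta}$ is the twist of $D_e$ by $\delta$ with respect to $\iota$, we have
\begin{equation}\label{twist}
[D_{e\delta}]=[D_e]+i(\delta).
\end{equation}

For $F=\Q_v$ we write $W_v$ and $W'_v$. These groups are each other's orthogonal complement for the Hilbert symbol $(\ ,\ )_v$, which we take to have values in $\Z/2\Z$. They are locally constant as functions of $T$, since membership of a given class in either of them is an open condition and the product of their orders is constant. If $F=\R$ and $T>1$, then $W_\infty$ is trivial and every $D_e$ has real points.

For $F=\Q$, let $\Sel$ and $\Sel'$ be the groups of classes in $\Q^*/\Q^{*2}$ that lie in $W_v$, respectively $W'_v$, for all places $v$. Then $\Sel/W(\Q)\cong\Sha(J')[\varphi']$ and $\Sel'/W'(\Q)\cong\Sha(J)[\varphi]$, while
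\begin{equation}\label{rank}
\rk J(\Q)=\dim W(\Q)+\dim W'(\Q)-2.
\end{equation}
Consequently,
\begin{equation}\label{bound}
\rk J(\Q)+\dim\Sha(J)[2]\leq\dim\Sel+\dim\Sel'-2.
\end{equation}

\begin{lemma}\label{classT}
If $D_e(F)\neq\emptyset$, then $T\in W(F)$ and the quaternion algebra $(e,T)$ is split over $F$.
\end{lemma}
\begin{proof}
Take a point of \eqref{quadrics}. If $XZ=0$, then $T$ is a square. Otherwise,
$$
x=\frac{TX^2}{Z^2},\qquad y=\frac{2TX\big(n^2-(1-T)h^2\big)}{eZ^3}
$$
is a point on $J$. This follows from the identity
$$
e^2\big(T(X^2+3Z^2)^2-12X^2Z^2\big)=4\big(n^2-(1-T)h^2\big)^2
$$
on $D_e$. The second statement follows from the first equation of \eqref{quadrics}.
\end{proof}

Let $S$ be the set of primes dividing $210B$. For a prime $v\notin S$ and $T\in\Q_v$, we say that $v$ is
\begin{itemize}
\item {\em good} if $T$ and $1-T$ are units,
\item {\em of the first kind} if $T$ has valuation $3$ and both $-3$ and $B$ are squares in $\Q_v$,
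\item {\em of the second kind} if $1-T$ has valuation $1$.
\end{itemize}

\begin{lemma}\label{local}
In each of these three cases we have $D_B(\Q_v)\neq\emptyset$. Moreover, the following hold.
\begin{enumerate}
\item If $v$ is good, then $W_v$ and $W'_v$ both consist of the classes of units.
\item If $v$ is of the first kind, then $W'_v$ is trivial and $W_v=\Q_v^*/\Q_v^{*2}$.
\item If $v$ is of the second kind, then $W_v$ is trivial and $W'_v=\Q_v^*/\Q_v^{*2}$. For every unit $e$, equation \eqref{normeq} has a solution with $w$ a unit.
\end{enumerate}
\end{lemma}
\begin{proof}
In all cases, an $x$-coordinate of negative valuation on $J$ or $J'$ is a square.

(1) The equations of $J$ and $J'$ show that the elements of $W_v$ and $W'_v$ have even valuation, and duality gives equality. The curve $D_B$ has good reduction, so it has a point.

(2) Take a point on $J'$ with $x\neq0$ integral. If $x\equiv-12$, then $x$ is a square. If not, then $(x+12)(x+12-12T)$ is the square of a unit, and again $x$ is a square. Also $1-T$ is a square, so $W'_v$ is trivial. The points of $D_B$ with $h=0$ are defined over $\Q_v$.

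(3) Write the equation of $J$ as $y^2=x\big((x-3T)^2-12(1-T)x\big)$ and take a point with $x\neq0$ integral. If $x\equiv3$, the right-hand side has valuation $1$, which is impossible. So the second factor is the square of a unit, and $x$ is a square. Thus $W_v$ is trivial.

The affine conic $e(\xi^2-3\eta^2)=2$ has at least $v-1\geq10$ points over $\F_v$. At most $8$ of them satisfy $\xi\eta(e\xi^2-1)=0$. For any other point, set $n=2/(e\xi^2-1)$, $X=n\xi$, and $Z=n\eta$. This solves \eqref{quadrics} modulo $v$ with $h=1$ and $nXZ\neq0$. The solution lifts by Hensel's lemma, and $N(w)=n/e$ is a unit.
\end{proof}

At the primes of $S$ we will work with large values of $T$.

\begin{lemma}\label{large}
Let $v$ be a prime and $T=s^{12}/B^2$, where $s\in\Q_v$ has sufficiently large absolute value. Then for every $e\in B\cdot N(K_v^*)$, equation \eqref{normeq} has a solution with $1-ew^2\in-eK_v^{*2}$.
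\end{lemma}
\begin{proof}
The statement depends on $e$ only modulo squares, so we may fix $e$. Choose $w_0\in K_v^*$ with $eN(w_0)=1/B$ and set $w=us^3w_0$ with $u\in\Q_v$. The equation becomes
$$
u^4-eB^2\Tr(w_0^2)s^{-6}u^2+B^2s^{-12}=1.
$$
For large $s$ this has a solution $u$ near $1$, and $1-(ew^2)^{-1}$ is then a square in $K_v$.
\end{proof}

\begin{lemma}\label{valuations}
Suppose $v$ is good or of the second kind, and let $w\in K_v$ solve \eqref{normeq}.
\begin{enumerate}
\item If $e$ is a unit, then $1-ew^2$ has even valuation at each prime of $K$ above $v$.
\item If $v$ splits in $K$ and $e$ has valuation $1$, then $1-ew^2\equiv1$ at both primes above $v$.
\item If $v$ is of the second kind and splits in $K$, and $e$ and $w$ are units, then $-(1-ew^2)$ is the square of a unit at both primes above $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ is inert, then $1-ew^2$ is a unit because its norm is. So assume $v$ splits, and write $w=(w_1,w_2)$. The valuations of $1-ew_1^2$ and $1-ew_2^2$ add up to $0$. If one of them is negative, it is the valuation of the corresponding $ew_j^2$, and the other term $ew_k^2$ is a unit. This proves (1). In case (2) neither $ew_j^2$ can be a unit, so neither valuation is negative and both $ew_j^2$ vanish modulo $v$. In case (3), the congruence $(1-ew_1^2)(1-ew_2^2)\equiv1$ gives $1-ew_1^2\equiv-(w_1/w_2)^2$, and symmetrically.
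\end{proof}

For $\alpha,\beta\in K_v^*$, let $\{\alpha,\beta\}_v$ be the sum of their Hilbert symbols at the places of $K$ above $v$. For $\beta\in\Q_v^*$ it equals $(N\alpha,\beta)_v$. Let $\langle\ ,\ \rangle$ denote the Cassels-Tate pairing on $\Sha(J)$. It is alternating, and nondegenerate if $\Sha(J)$ is finite \cite{CasIV}. When one argument is killed by $2$, we view its value in $\Z/2\Z$.

\begin{proposition}\label{pairing}
Let $F=\Q$. Suppose that $D_e$ has points locally everywhere and that $\nu\in K^*$ satisfies $N\nu\in\Sel'$. Then for any solutions $w_v\in K_v$ of \eqref{normeq} and any $\tau\in K^*$ we have
$$
\big\langle[D_e],i(N\nu)\big\rangle=\sum_{v<\infty}\big\{\nu,\tau(1-ew_v^2)\big\}_v .
$$
\end{proposition}
\begin{proof}
By Lemma \ref{divisor}, the quaternion algebra $(\nu,1-ew^2)$ is unramified on $D_e\times K$, and its class in $H^1(K,\Pic\overline{D}_e)$ is the image of $i(\nu)\in H^1(K,J)$. Its corestriction is an element of the Brauer group of $D_e$ whose class in $H^1(\Q,\Pic\overline{D}_e)$ is the image of $i(N\nu)\in\Sha(J)$. By Manin's theorem (\cite{Sko}, Thm.~6.2.3), the sum of the local invariants of such an element at any adelic point equals, up to sign, the Cassels-Tate pairing of $[D_e]$ with $i(N\nu)$. The real place contributes nothing, as $K_\infty=\C$. This proves the formula for $\tau=1$. By reciprocity in $K$, the sum does not depend on $\tau$.
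\end{proof}

\section{The choice of a fiber and the proof of the main theorems}\label{proofs}

We always take $T=t^3/B^2$, and we factor $1-T=f_1(t)f_2(t)$ as follows. If $B$ is not a cube, then $f_1=1-t^3/B^2$ and $f_2=1$. If $B^2=\beta^3$ with $\beta\in\Z$, then
$$
f_1=1-t/\beta,\qquad f_2=1+t/\beta+t^2/\beta^2=N(1-\zeta t/\beta).
$$
In both cases $f_1$ is irreducible of odd degree, and $tf_1f_2$ is separable modulo every prime outside $S$.

There are two possible sources of unwanted Selmer classes, which we record in a set $I\subset\{1,2\}$. We let $1\in I$ if $B$ is a norm from $K$ but not a square, and in that case we fix $\mu\in\Z[\zeta]$ with $N\mu=B$. We let $2\in I$ if $B$ is a cube.

By a {\em local choice} we mean a finite set of primes $\Sigma\supset S$ together with elements $\tau_v\in K_v^*$ for $v\in\Sigma$, such that $t_v=N\tau_v$ satisfies $t_v^3\neq B^2$. It determines groups $W_v$ and $W'_v$ for $v\in\Sigma$. At infinity we always use the groups belonging to $T>1$. Let $U$, respectively $U'$, be the group of classes in $\Q^*/\Q^{*2}$ that have even valuation outside $\Sigma$ and lie in $W_v$, respectively $W'_v$, for all $v\in\Sigma\cup\{\infty\}$.

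\begin{proposition}\label{choice}
There is a local choice with the following properties.
\begin{enumerate}
\item For $v\in S$ we have $\tau_v=s_v^2$, with $s_v\in\Q_v$ so large that Lemma \ref{large} applies, $t_v^3/B^2$ has negative valuation, and $f_2(t_v)$ is a square.
\item Each $v\in\Sigma\setminus S$ is either of the first kind, with $\tau_v$ integral, or of the second kind, with $\tau_v$ a unit.
\item For each $j\in I$ there is a prime $\ell_j=N\lambda_j\in\Sigma$ of the second kind, with $\lambda_j\in\Z[\zeta]$, such that $\ell_j$ divides $f_j(t_{\ell_j})$ and $\tau_{\ell_j}\equiv B$ modulo $\lambda_j$. The number $B$ is not a square modulo $\ell_1$, and $-1$ is not a square modulo $\ell_2$. At all primes $v\in\Sigma\setminus S$ other than $\ell_2$, the number $f_2(t_v)$ is a unit.
\item The group $U$ is trivial. The group $U'$ is generated by $-3$, the $\ell_j$ for $j\in I$, and, if $1\in I$, by $B$.
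\end{enumerate}
\end{proposition}
\begin{proof}
Start with $\Sigma=S$ and $\tau_v$ as in (1). We add primes in three steps.

Suppose $U$ contains a nontrivial class $\delta$. As $f_1$ has odd degree, $\delta$ is not a square in the field generated by a root of $f_1$. By Chebotarev's theorem there is a prime $r\notin\Sigma$ modulo which $f_1$ has a root and $\delta$ is not a square. Choose $t_r\in\Z_r^*$ such that $f_1(t_r)$ has valuation $1$, and a unit $\tau_r$ of norm $t_r$. Then $r$ is of the second kind. By Lemma \ref{local}, adding it to $\Sigma$ replaces $U$ by its subgroup of classes that are squares at $r$. After finitely many such steps $U$ is trivial.

Next, suppose $U'$ contains a class $\epsilon$ outside the group generated by $-3$ and $B$. Choose $r\notin\Sigma$ modulo which $-3$ and $B$ are squares and $\epsilon$ is not. Set $\tau_r=(r,1)\in\Q_r\times\Q_r$, so that $r$ is of the first kind. Adding $r$ replaces $U'$ by its subgroup of classes that are squares at $r$. If $\delta$ lies in the new group $U$, then $(\delta,\epsilon)_v=0$ for all $v\neq r$, hence also for $v=r$. So $\delta$ has even valuation at $r$ and lies in the old group $U$. Thus $U$ remains trivial, and after finitely many such steps $U'$ is contained in the group generated by $-3$ and $B$.

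By \eqref{torsion} we have $-3\in U'$. If $1\in I$, then for $v\in S$ both $D_1$ and $D_B$ have points by Lemma \ref{large}, so $B\in W'_v$ by \eqref{twist}. With Lemma \ref{local} this gives $B\in U'$. If $1\notin I$ and $B$ is not a square, then $B$ has odd valuation at some prime $v\in S$ that is inert in $K$. There the valuation of $T$ is negative and congruent to $2$ modulo $4$, whereas a negative valuation of $N(1-w^2)$ is divisible by $4$. So $D_1(\Q_v)$ is empty and $D_B(\Q_v)$ is not, which gives $B\notin U'$.

It remains to add the $\ell_j$. Let $F$ be the field generated over $K$ by a root of $f_1$ and the square roots of $r^*=(-1)^{(r-1)/2}r$ for the primes $r\in\Sigma$ of the first kind. A nonzero rational number that is a square in $F$ lies, modulo squares, in the group generated by $-3$ and the $r^*$. Hence $-1$ is not a square in $F$, and neither is $B$ if $1\in I$. For $j\in I$ we can therefore choose distinct primes $\ell_j\notin\Sigma$, lying below primes of degree one of $F$, that satisfy the nonresidue conditions of (3).

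Each $\ell=\ell_j$ is the norm of some $\lambda_j\in\Z[\zeta]$ and is a square modulo every prime of the first kind, and $f_j$ has a simple root modulo $\ell$. Choose $t_\ell\in\Z_\ell^*$ such that $f_j(t_\ell)$ has valuation $1$, and set $\tau_\ell=(B,t_\ell/B)$, where the first coordinate corresponds to $\lambda_j$. Adding these primes of the second kind leaves $U$ trivial. For $v\in S$ both $D_B$ and $D_{B\ell}$ have points by Lemma \ref{large}, so $\ell\in W'_v$. At the other places of $\Sigma$ this holds by Lemma \ref{local}. So the new group $U'$ is generated by the old one and the $\ell_j$.
\end{proof}

We fix a local choice as in Proposition \ref{choice}. The next lemma is the only place where (H) is used.

\begin{lemma}\label{schinzel}
Assume {\rm (H)}. There is an element $\tau\in K$, integral outside $\Sigma$ and arbitrarily close to $\tau_v$ for $v\in\Sigma$, such that $t=N\tau$ satisfies $t^3>B^2$, and up to $\Sigma$-units the numbers $t$, $f_1(t)$, and, if $2\in I$, $f_2(t)$ are distinct primes $p,q_1,q_2$ outside $\Sigma$.
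\end{lemma}
\begin{proof}
By strong approximation, choose $x_0,z_0\in\Q$, integral outside $\Sigma$, with $x_0+z_0\sqrt{-3}$ close to each $\tau_v$. Let $M$ be a high power of the product of the primes in $\Sigma$. Take $z\in z_0+M\Z$ large and set
$$
g(x)=(x_0+Mx)^2+3z^2.
$$
This polynomial is irreducible. If $f_j$ is nonconstant with root $\theta$, then $f_j(g(x))$ is irreducible provided $\theta-3z^2$ is not a square in $\Q(\theta)$. For $j=1$ this holds because $\theta-3z^2$ is negative in a real embedding. For $j=2$ its norm is $(3z^2+\beta/2)^2+3\beta^2/4$, which is a square for only finitely many $z$ of bounded denominator.

For $M$ sufficiently divisible and $v\in\Sigma$, each of these polynomials is a constant times an element of $1+v\Z_v[x]$. After dividing by suitable $\Sigma$-units, they lie in $\Z[x]$, have positive leading coefficients, and take values prime to $\Sigma$. Their product has degree $8$ and its leading coefficient is a $\Sigma$-unit. As $\Sigma$ contains all primes below $8$, the product has no fixed prime divisor. Apply (H) and set $\tau=x_0+Mx+z\sqrt{-3}$ for a large $x$ at which all values are prime. The primes are distinct because $tf_1f_2$ is separable modulo each of them.
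\end{proof}

From now on we fix such a $\tau$ and work with the corresponding $T\in\Q$. We take $\tau$ close enough to the $\tau_v$ that the groups $W_v$, $W'_v$ and properties (1)--(3) are unchanged, in the following sense at $v\in S$: the element $\tau$ is a square in $K_v$, and $t$ is the fourth power of an element of $\Q_v$ of the same absolute value as $s_v$.

\begin{proposition}\label{selmer}
The curve $D_B$ has points locally everywhere. The group $\Sel$ is generated by $T$, and $\Sel'$ is generated by $U'$, $f_1(t)$, and $f_2(t)$. Consequently,
$$
\rk J(\Q)+\dim\Sha(J)[2]\leq1+2\,\#I .
$$
\end{proposition}
\begin{proof}
The $q_j$ are of the second kind, and all other primes outside $\Sigma\cup\{p\}$ are good. By Lemmas \ref{local} and \ref{large}, the curve $D_B$ has points at every place $v\neq p$. By Lemma \ref{classT} and reciprocity we get $(B,T)_p=0$. As $T$ has valuation $3$ at $p$, the number $B$ is a square there. Also $p$ splits in $K$, because $N\tau$ has valuation $1$ at $p$. So $p$ is of the first kind and $D_B(\Q_p)\neq\emptyset$.

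Lemma \ref{classT} now gives $T\in\Sel$. After multiplication by a power of $T$, an element of $\Sel$ has even valuation at $p$. It then lies in $U$, by Lemma \ref{local}, and so it is trivial.

An element $\epsilon\in U'$ lies in $W'_v$ for all $v\neq p$. Hence $(\epsilon,T)_p=0$, so $\epsilon$ is a square at $p$ and lies in $\Sel'$. The number $f_2(t)$ is a square at the primes of $S$ and at those of the first kind, and it is a unit at the good primes, so it lies in $\Sel'$. By \eqref{torsion}, so does $f_1(t)$. Conversely, after multiplication by these two elements as needed, any element of $\Sel'$ has even valuation outside $\Sigma$ and lies in $U'$. Counting generators gives $\dim\Sel'\leq2+2\,\#I$, and we conclude by \eqref{bound}.
\end{proof}

Set $\delta_1=B$ and $\delta_2=f_2(t)$. Let $H\subset\Sha(J)[2]$ be generated by the classes $i(\delta_j)$ and $i(\ell_j)$ for $j\in I$.

\begin{proposition}\label{nondegenerate}
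The group $H$ has dimension $2\,\#I$, the Cassels-Tate pairing is nondegenerate on $H$, and $[D_B]$ is orthogonal to $H$.
\end{proposition}
\begin{proof}
We apply Proposition \ref{pairing} with $e=B$, with $e=1$ if $1\in I$, and with $e=B\delta_2$ if $2\in I$. By \eqref{twist} and Proposition \ref{selmer}, these curves $D_e$ have points locally everywhere. Each such $e$ lies in $B\cdot N(K^*)$. It is a unit outside $S$, except that $B\delta_2$ has valuation $1$ at $\ell_2$ and $q_2$. These two primes split in $K$, because $\delta_2$ is a norm. For $v\in S$ we take the point $w_v$ of Lemma \ref{large}. At primes of the second kind where $e$ is a unit, we take $w_v$ to be a unit, as we may by Lemma \ref{local}.

First let $\nu$ be $\mu$ or one of the $\lambda_j$, and consider the terms $c_v=\{\nu,\tau(1-ew_v^2)\}_v$.
\begin{itemize}
\item For $v\in S$ we have $c_v=(N\nu,-e)_v$.
\item If $v$ is of the first kind, then $\nu$ is a unit whose norm is a square, so it has the same quadratic character at the two primes above $v$. The two valuations of $\tau(1-ew_v^2)$ add up to $1+3$, so they have the same parity. Hence $c_v=0$.
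\item If $v$ is good or of the second kind and $\nu$ is a unit at $v$, then $c_v=0$ by Lemma \ref{valuations}, as $\tau$ is a unit as well.
\item If $\nu=\lambda_j$ and $v=\ell_j$, then only the prime $\lambda_j$ contributes. By Lemma \ref{valuations} and Proposition \ref{choice}(3), we get $c_v=(\ell_j,-B)_{\ell_j}$ if $e$ is a unit at $\ell_j$, and $c_v=(\ell_j,B)_{\ell_j}$ if it is not.
\end{itemize}
Set $e_0=1$ if $e=1$ and $e_0=B$ otherwise, so that $e/e_0$ is a square at all $v\in S$. By reciprocity we have $\sum_{v\in S}(\ell_j,-e_0)_v=(\ell_j,-e_0)_{\ell_j}$. Therefore
$$
\big\langle[D_e],i(\ell_j)\big\rangle=
\begin{cases}
(\ell_j,e_0B)_{\ell_j}&\mbox{if $e$ is a unit at $\ell_j$,}\\
(\ell_j,-e_0B)_{\ell_j}&\mbox{otherwise.}
\end{cases}
$$
If $1\in I$, then taking $\nu=\mu$ and using $(B,-B)_v=0$ shows that $\langle[D_e],i(\delta_1)\rangle=0$ whenever $e_0=B$.

So $[D_B]$ is orthogonal to the $i(\ell_j)$, and to $i(\delta_1)$ if $1\in I$. Using \eqref{twist} and the nonresidue conditions on the $\ell_j$, we also find
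$$
\big\langle i(\delta_j),i(\ell_j)\big\rangle=1\qquad\mbox{for }j\in I.
$$
If $I=\{1,2\}$, we find moreover that $i(\delta_2)$ is orthogonal to both $i(\delta_1)$ and $i(\ell_1)$. The alternating Gram matrix of our generators thus has Pfaffian $1$, which proves the first two statements.

It remains to show that $[D_B]$ is orthogonal to $i(\delta_2)$ if $2\in I$. Take $\nu=1-\zeta t/\beta$, which has norm $\delta_2$, and use Proposition \ref{pairing} with $1$ in place of $\tau$. We claim that
$$
\{\nu,1-Bw_v^2\}_v=(\delta_2,-1)_v
$$
for every prime $v$. For $v\in S$ the left side is $(\delta_2,-B)_v$, and both sides vanish because $\delta_2$ is a square. At a prime of the first kind both sides vanish because $\nu$ is a square. At $\ell_2$ and $q_2$ the claim follows from Lemma \ref{valuations}(3). At the remaining primes $\nu$ is a unit, and both sides vanish by Lemma \ref{valuations}(1). Since $\delta_2>0$, the sum over all primes is $0$ by reciprocity.
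\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{nondegenerate} we have an orthogonal decomposition $\Sha(J)[2^\infty]=H\oplus H^\perp$. The class $[D_B]$ is killed by $4$, as $D_B$ has degree $4$, and it lies in $H^\perp$. Proposition \ref{selmer} gives
$$
\rk J(\Q)+\dim H^\perp[2]\leq1.
$$
The $2^\infty$-Selmer group of $J$ therefore has corank at most $1$, and $\Sha(J)$ is finite by Theorem \ref{converse}. Then $H^\perp$ is a finite cyclic group with a nondegenerate alternating pairing, so it is trivial. We conclude that $D_B$ has a rational point.

By Lemma \ref{classT}, the group $W(\Q)$ contains $T$, which is not a square. By \eqref{torsion}, the group $W'(\Q)$ contains $-3$ and $1-T$, which are independent because $1-T$ has valuation $1$ at $q_1$. So $J(\Q)$ is infinite by \eqref{rank}, and so is $D_B(\Q)$. The theorem follows from Proposition \ref{reduction}.
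\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The Jacobian $E$ of $C$ is $y^2=x^3-432(abc)^2$. It has no rational point of order $3$, because $abc$ is not a cube, and $E(\R)$ is connected. Let $\rho$ denote the cyclic permutation of triples. For a continuous homomorphism $\chi$ from the absolute galois group of $\Q$ to $\langle\rho\rangle$, let $V_\chi$ be the twist by $\chi$ of the surface of collinear triples on $C$. It is a torsor under the twist $A_\chi$ of the abelian surface $\{P+Q+R=0\}\subset E^3$. The automorphism $\rho$ of each of these and the quotient map $V_\chi\to X_C$ are defined over $\Q$.

Suppose $Y_C(\Q)\neq\emptyset$. We first show that there is a $\chi$ for which $V_\chi(\Q)$ is nonempty and $A_\chi(\Q)$ is infinite. If $C$ has a rational flex, then $V_\chi\cong A_\chi$ for all $\chi$. For the character of a cyclic cubic field $L$, the group $A_\chi(\Q)$ consists of the points of $E(L)$ with trace $0$, so Theorem \ref{main} provides $\chi$.

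If $C$ has no rational flex, then a rational point of $X_C$ lifts to a point $x\in V_\chi(\Q)$ for some $\chi$. The group $A_\chi(\Q)[3]$ is trivial, for otherwise $\rho$ would fix a nonzero element $(P,P,P)$ of it, with $P\in E(\Q)[3]$. As $(1-\rho)(1-\rho^2)=3$, the map $1-\rho$ is bijective on the torsion subgroup of $A_\chi(\Q)$. If $x-\rho x$ were torsion, we could write it as $(1-\rho)u$ with $u\in A_\chi(\Q)$. Then $x-u$ would be a rational point fixed by $\rho$, which gives a rational flex. So $x-\rho x$ has infinite order.

Since $\chi$ is trivial on complex conjugation, $A_\chi(\R)\cong E(\R)^2$ is a connected real torus of dimension $2$. The Lie algebra of the closure of $A_\chi(\Q)$ is nonzero and stable under $\rho$, which has no real eigenvalue; compare the argument for the Zariski topology in \cite{FKK}, section 5. So $A_\chi(\Q)$ is dense in $A_\chi(\R)$, and $V_\chi(\Q)$ is dense in $V_\chi(\R)$. Complex conjugation cannot act on a triple by a permutation of order $3$, so $V_\chi(\R)$ maps onto $X_C(\R)$. Finally, the complement of the exceptional curves is dense in the manifold $Y_C(\R)$. Hence $Y_C(\Q)$ is dense in $Y_C(\R)$.
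\end{proof}

\section{Open problems}

\begin{question}
Can Theorem \ref{main} be proved without Schinzel's hypothesis? By Proposition \ref{reduction} it suffices to find, for each $B$, one $t\in\Q^*$ with $t^3\neq B^2$ for which $N(y^2-B)=t^3$ has infinitely many solutions $y\in\Q(\sqrt{-3})$.
\end{question}

\begin{question}
Does {\rm (H)} imply that every elliptic curve over $\Q$ gains rank in some cyclic cubic field?
\end{question}

\begin{question}[van Luijk \cite{vL}]
Can a diagonal plane cubic have points locally everywhere, yet no point over any cyclic cubic extension?
\end{question}

\end{document}
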